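\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wn}{\operatorname{wn}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\title[Which loops give solutions of the AKNS hierarchies]{The AKNS hierarchies of a reductive group and their strict versions: which loops give solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

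\begin{abstract}
An analytic loop gives solutions of the AKNS hierarchy and of its strict version, provided that the commuting flows carry it into the big cell. In this paper we analyse this hypothesis for every connected complex reductive group. We show that the lattice translates of a loop that satisfy it have an explicit polyhedron as their closed convex hull, and that they have periods prescribed by a Galois group of the loop. This gives a necessary and sufficient condition for $\GL_n$, $\SL_n$ and $\Sp_{2n}$, and we prove that this condition is insufficient in every other simple type. In the simply laced types we characterize the loops for which the hypothesis holds after every meromorphic modification.
\end{abstract}

\maketitle

\section{Introduction}

Many solutions of integrable hierarchies are found by moving a loop with a group of commuting flows and factorizing the result. This requires that the orbit of the loop meets the big cell $\Omega$ of the Birkhoff decomposition. For equations of KdV type this is automatic, see \cite{SW}. For the equations of Ablowitz, Kaup, Newell and Segur \cite{AKNS} it is a real restriction. The main result of Helminck \cite[Theorem 4.1]{H1} attaches a solution of the AKNS hierarchy, and one of its strict version, to an analytic loop $g$ in $\GL_2(\C)$ and a loop $\delta=\operatorname{diag}(z^{m_1},z^{m_2})$, under the hypothesis that
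\begin{equation}\label{CC}
\delta\gamma g\gamma^{-1}\delta^{-1}\in\Omega
\end{equation}
for some $\gamma$ in the group of flows. It does not say which pairs $(g,\delta)$ qualify. The construction was extended to ${\rm sl}_n$ in \cite{H2}, and there is an AKNS hierarchy for every simple group, see \cite{KvdL,Te}.

We study the hypothesis for any connected reductive group $G$ with maximal torus $T$. The problem is to describe the set $\A(g)$ of cocharacters $\lambda$ of $T$ for which the orbit of $z^\lambda g$ meets $\Omega$. In the language of $\tau$-functions, $\A(g)$ is the support of $\tau$. For ${\rm sl}_2$ this lattice of $\tau$-functions was studied by Bergvelt and ten Kroode \cite{BtK}. The closest earlier result is due to Kac and van de Leur \cite[Proposition 2.3]{KvdL}: the support of a $\tau$-function of the $n$-component KP hierarchy is a convex polyhedron with edges parallel to the roots of type $A$. Our result for $\GL_n$ is a version of theirs for analytic loops, with explicit inequalities. We know of no earlier description of $\A(g)$ in the other types, where the answer turns out to be different. A finite dimensional relative of this difference is the failure of normality for torus orbit closures in flag varieties, see \cite{CK}.

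We attach to $g$ a polyhedron $\Pi(g)$, defined by winding numbers, and a group $S(g)$ with $T\subset S(g)\subset G$. The latter records which ratios of matrix coefficients of $g$ continue meromorphically into the unit disc. Our results are collected in Theorem \ref{main}. For every $G$ the closed convex hull of $\A(g)$ is $\Pi(g)$, every lattice point of $\Pi(g)$ is at bounded distance from $\A(g)$, and $\A(g)$ is stable under a monoid of translations read off from $S(g)$. In particular, if $g$ is contractible and $S(g)=G$, then (\ref{CC}) holds for all $\delta$. For $\GL_n$, $\SL_n$ and $\Sp_{2n}$ the set $\A(g)$ contains all lattice points of $\Pi(g)$, which decides (\ref{CC}) completely. In every other simple type $\A(g)$ can have infinitely many holes. For simply laced groups we show that holes or boundary can occur only if $S(g)$ lies in a proper connected subgroup, and we prove a converse.

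The next section introduces the hierarchies and the two invariants. Section \ref{linear} treats the linear problem of a loop, and Section \ref{periods} the periods of $\A(g)$. The description of the loops that give solutions is completed in Section \ref{constr}.

\section{The hierarchies and the big cell condition}\label{hier}

Let $G$ be a connected complex reductive group and $T$ a maximal torus, with Lie algebras $\g$ and $\ft$. We write $\Phi$ for the roots, $W$ for the Weyl group, $X_*$ for the cocharacters of $T$, $Q^\vee\subset X_*$ for the coroot lattice and $P^\vee\subset Q^\vee\otimes\mathbb{Q}$ for the coweight lattice. Subgroups of $G$ are always algebraic.

Let $LG$ be the group of holomorphic maps to $G$ defined near the unit circle. Its subgroups $L^+G$ and $L^-G$ consist of the maps that extend holomorphically to $|z|\leqslant1$ and to $1\leqslant|z|\leqslant\infty$, respectively. We use the same notation for other groups and for vector spaces. The winding number of a scalar loop $f$ is denoted by $\wn f$.

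We use two classical theorems. First, every $g\in LG$ has a factorization
\begin{equation}\label{birk}
g=b_-z^\mu b_+,\qquad b_\pm\in L^\pm G,\quad \mu\in X_*,
\end{equation}
in which the \emph{type} $\mu$ is unique up to $W$, see \cite{Gro,PS}. The big cell $\Omega=L^-G\,L^+G$ is the set of loops of type $0$. Second, a holomorphic principal bundle with connected structure group over a disc is trivial, see \cite{Gra}.

The group of flows is $\Gamma=L^+T$. We call $g$ \emph{admissible} if $\Gamma g$ meets $\Omega$, and we put
\[
\A(g)=\{\lambda\in X_*\mid z^\lambda g\text{ is admissible}\}.
\]
For $\delta=z^\lambda$, condition (\ref{CC}) says that $z^\lambda gz^{-\lambda}$ is admissible, that is, $\lambda\in\A(gz^{-\lambda})$. The strict hierarchy uses only flows with $\gamma(0)=1$, and \cite{H1} omits the scalar flows. Neither changes the condition, since $T\Omega=\Omega$ and scalar flows are central elements of $L^+G$.

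The \emph{AKNS hierarchy} of $G$ concerns deformations $Q(h)=\Ad(u)h$ of the elements $h\in\ft$, where $u$ is a $G$-valued power series in $z^{-1}$ with constant term $1$. Its \emph{strict version} concerns $Z(h)=z\Ad(p)h$, where the constant term of $p$ is arbitrary. The Lax equations are
\begin{align*}
\partial_{k,h}Q(h')&=[(z^kQ(h))_{\geqslant0},Q(h')],&&k\geqslant0,\\
\partial_{k,h}Z(h')&=[(z^{k-1}Z(h))_{>0},Z(h')],&&k\geqslant1.
\end{align*}
Here $\partial_{k,h}$ is the derivative along the flow $\gamma\mapsto\exp(\varepsilon z^kh)\gamma$. The construction of \cite{H1} carries over to $G$ without change.

\begin{proposition}\label{sol}
Let $g$ be admissible. For $\gamma g\in\Omega$ write $\gamma g=u^{-1}b$ with $u\in L^-G$, $u(\infty)=1$ and $b\in L^+G$. If $\gamma(0)=1$, write also $\gamma g=p^{-1}b'$ with $p\in L^-G$, $b'\in L^+G$ and $b'(0)=1$. Then $Q$ solves the AKNS hierarchy and $Z$ solves its strict version.
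\end{proposition}

\begin{proof}
The factors depend holomorphically on the times. With $\partial=\partial_{k,h}$ we have $\partial(b)b^{-1}=\partial(u)u^{-1}+z^kQ(h)$. The left side has no negative powers of $z$, and $\partial(u)u^{-1}$ has only negative ones. Hence $\partial(u)u^{-1}=(z^kQ(h))_{\geqslant0}-z^kQ(h)$. Since $Q(h)$ and $Q(h')$ commute, the Lax equation follows. The strict case is the same, because $\partial(b')b'^{-1}$ has only positive powers.
\end{proof}

We now define the two invariants. Choose $r<1$ such that $g$ is holomorphic on the annulus $\mathbb{A}=\{r<|z|<1/r\}$, and let $\mathbb{D}=\{|z|<1/r\}$. We say that $g$ \emph{reduces} to a subgroup $H\supset T$ if the map $z\mapsto g(z)^{-1}H$ extends to a meromorphic map $\mathbb{D}\to G/H$. This does not depend on $r$.

Let $F\subset F'$ be the fields of meromorphic functions on $\mathbb{D}$ and on $\mathbb{A}$. Let $\F$ be an algebraic closure of $F'$, and $\Sigma$ the group of field automorphisms of $\F$ over $F$. For $\sigma\in\Sigma$ put $c_\sigma=g\,\sigma(g)^{-1}\in G(\F)$.

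\begin{lemma}\label{galois}
The loop $g$ reduces to $H$ if and only if $c_\sigma\in H(\F)$ for all $\sigma\in\Sigma$. Hence there is a smallest subgroup $S(g)\supset T$ to which $g$ reduces.
\end{lemma}

\begin{proof}
The fixed field of $\Sigma$ is $F$. So the point $g^{-1}H$ of $G/H$ is defined over $F$ if and only if $\sigma(g)^{-1}H=g^{-1}H$ for all $\sigma$. The resulting condition is preserved under intersections of subgroups.
\end{proof}

The group $S=S(g)$ need not be connected. It does not change if we multiply $g$ on the left by an element of $LT$, or on the right by a loop that extends meromorphically to the unit disc. Let $\Phi_S$ be the set of roots of $T$ in the Lie algebra of $S$, and let $W_S=N_S(T)/T$. By the conjugacy of maximal tori, $S=S^0N_S(T)$. We define $\M(g)$ as the submonoid of $Q^\vee$ generated by
\[
\alpha^\vee\quad(\alpha\in\Phi_S)\qquad\text{and}\qquad w\nu-\nu\quad(w\in W_S,\ \nu\in P^\vee).
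\]

Suppose that $g$ reduces to a parabolic subgroup $P\supset T$. As $G/P$ is projective, the map $\mathbb{D}\to G/P$ is holomorphic, so it lifts to $G$. Thus $g=pb_+$ with $p\in LP$ and $b_+\in L^+G$. Conversely, every such product reduces to $P$. The factor $p$ is unique up to $L^+P$, so $d_P(\chi)=\wn\chi(p)$ is a well defined linear function of the character $\chi$ of $P$. We call $\chi$ \emph{dominant} if $\langle\chi,\alpha^\vee\rangle\geqslant0$ for all roots $\alpha$ of $P$. Equivalently, $P$ acts by $\chi$ on a line in some representation of $G$. Let $\Pi(g)$ be the polyhedron of all $\lambda\in X_*\otimes\mathbb{R}$ such that
\begin{equation}\label{ineq}
\langle\chi,\lambda\rangle+d_P(\chi)\geqslant0
\end{equation}
for every parabolic $P\supset T$ to which $g$ reduces, including $P=G$, and every dominant character $\chi$ of $P$. For $\gamma\in\Gamma$ we have
\[
\A(z^\lambda\gamma g)=\A(g)-\lambda,\qquad\Pi(z^\lambda\gamma g)=\Pi(g)-\lambda.
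\]

\begin{lemma}\label{nec}
We have $\A(g)\subset\Pi(g)$.
\end{lemma}

\begin{proof}
It suffices to show that $\wn\chi(p)\geqslant0$ if $p=b_-b_+\in LP\cap\Omega$ and $\chi$ is dominant. Let $v$ span a line on which $P$ acts by $\chi$. Then $\chi(p)\,b_-^{-1}v=b_+v$. For a general linear form $\ell$, the function $\ell(b_+v)$ has no zeros on the circle. The argument principle gives $\wn\ell(b_+v)\geqslant0\geqslant\wn\ell(b_-^{-1}v)$.
\end{proof}

\section{The linear problem attached to a loop}\label{linear}

Let $V$ be a finite dimensional vector space and $A\in L\GL(V)$. Let $A^\vee$ be the inverse transposed loop in $\GL(V^*)$. The Toeplitz operator $s\mapsto(As)_{\geqslant0}$ on the Hardy space of $V$-valued functions is Fredholm, with kernel
\[
K(A)=\{s\in L^+V\mid As\in z^{-1}L^-V\}.
\]
If $A$ has type $(k_1,\dots,k_n)$, then $\dim K(A)=\sum\max(-k_i,0)$. Therefore
\begin{equation}\label{index}
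\dim K(A)-\dim K(A^\vee)=-\wn\det A.
\end{equation}
It also follows that $g\in\Omega$ if and only if $K(\Ad g)=0$ and $\wn\chi(g)=0$ for all characters $\chi$ of $G$. This condition is open under uniform convergence on the circle. So admissibility can be tested on the subgroup $\Gamma_{\rm pol}=\exp(\ft[z])$ of $\Gamma$.

We recall some standard facts on Fredholm operators. The dimension of the kernel is upper semicontinuous in norm, and where it is constant the kernel varies continuously. In a holomorphic family over $\C^n$ the minimal dimension is attained off a proper analytic subset, and there the kernels form a holomorphic vector bundle.

Assume now that $T$ acts on $V$. We call $\gamma\in\Gamma_{\rm pol}$ \emph{generic for $A$} if it minimizes $\dim K(\gamma A)$. The next lemma is the usual first order argument of Brill--Noether theory. Its hypothesis holds if $\gamma=1$ is generic.

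\begin{lemma}\label{tangent}
Suppose that for each $\xi\in\ft[z]$ the dimension of $K(e^{\varepsilon\xi}A)$ is constant for small $\varepsilon$. Then for $s\in K(A)$, $s'\in K(A^\vee)$ and $h\in\ft+\C\Id$, the function $\langle A^\vee s',hAs\rangle$ is identically zero.
\end{lemma}

\begin{proof}
Call this function $\varphi$. It lies in $z^{-2}L^-\C$. For $h=\Id$ it equals $\langle s',s\rangle\in L^+\C$, so it vanishes. For $h\in\ft$ take $\xi=z^kh$ with $k\geqslant0$, and extend $s$ to a holomorphic family $s_\varepsilon\in K(e^{\varepsilon\xi}A)$. Differentiating at $\varepsilon=0$, we see that $\xi As+A\dot s$ has only negative Fourier modes. Pair it with $A^\vee s'$ and integrate over the circle. Since $\oint\langle s',\dot s\rangle dz=0$, we get $\oint z^k\varphi\,dz=0$. This holds for all $k\geqslant0$, so $\varphi=0$.
\end{proof}

Next let $V$ be a representation of $G$, and let $A=z^{-N}g$ act on it, where $N\in\mathbb{Z}$. For $\gamma\in\Gamma_{\rm pol}$, each $s\in K(\gamma A)$ extends holomorphically to $\mathbb{D}$, because $s=(\gamma A)^{-1}(\gamma As)$. Fix $m,d\geqslant1$ and put
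\[
V_m=V[t]/t^mV[t],\qquad J=G(\C[t]/t^m),\qquad J_T=T(\C[t]/t^m).
\]
We regard $J$ and $J_T$ as algebraic groups. For a holomorphic map $f$, let $\hat f$ be the Taylor expansion of $f(z+t)$ modulo $t^m$. Then $\hat g\in J(F')$, whereas $\hat s\in V_m\otimes F$. Let $E\subset(\bigwedge^dV_m)\otimes\F$ be the $\F$-span of the \emph{generators}
\begin{equation}\label{gen}
\omega=\hat g\hat s_1\wedge\dots\wedge\hat g\hat s_d,\qquad s_i\in K(\gamma A),\quad\gamma\text{ generic for }A.
\end{equation}
Finally put $\hat c_\sigma=\hat g\,\sigma(\hat g)^{-1}\in J(\F)$. Its image in $G(\F)$ is $c_\sigma$.

\begin{lemma}\label{jets}
The space $E$ is stable under $J_T(\F)$, and $\sigma(E)=\hat c_\sigma^{-1}E$ for all $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
The second claim holds because $\sigma$ fixes each $\hat s_i$.

For the first, fix $a$ with $1<|a|<1/r$. Let $E(a)$ be the complex span of the values of the generators at $z=a$. Take a generator as in (\ref{gen}) and $\tau=\exp\eta(t)\in J_T$, where $\eta\in\ft[t]$. Let $q_k$ be the Taylor polynomial at $a$, of degree less than $m$, of $-(z/a)^{-k}\eta(z-a)$. Put $\xi_k=(z/a)^kq_k$. The coefficients of $q_k$ are $O(k^{m-1})$, so $\xi_k\to0$ uniformly on the closed unit disc. On the other hand $\hat\xi_k(a)=-\eta$ for all $k$.

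It follows that $\gamma_k=e^{\xi_k}\gamma$ is generic for large $k$, and that there are $s_{k,i}\in K(\gamma_kA)$ converging to $s_i$ in $L^2$. The functions $v_{k,i}=\gamma_kAs_{k,i}\in z^{-1}L^-V$ converge to $\gamma As_i$ in $L^2$, hence locally uniformly on $|z|>1$. Since
\[
gs_{k,i}=e^{-\xi_k}z^N\gamma^{-1}v_{k,i},
\]
the expansion of $gs_{k,i}$ at $a$ converges to $\tau\hat g(a)\hat s_i(a)$. Thus $\tau\omega(a)\in E(a)$.

Choose a basis $\omega_1,\dots,\omega_e$ of $E$ among the generators. For $a$ outside a discrete set, their values are independent and form a basis of $E(a)$. So the maximal minors of $(\tau\omega_j,\omega_1,\dots,\omega_e)$ vanish on an open subset of $\mathbb{A}$, and hence identically. This gives $\tau E\subset E$. The complex points of $J_T$ are Zariski dense in $J_T(\F)$, which completes the proof.
\end{proof}

\section{The periods of the set of admissible translates}\label{periods}

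Lemma \ref{jets} gives a space with two symmetries, one from the flows and one from $\Sigma$. We now combine them.

\begin{proposition}\label{period}
For every $g\in LG$ we have $\A(g)+\M(g)\subset\A(g)$.
\end{proposition}

\begin{proof}
The loop $z^\lambda g$ is admissible if and only if its image in the adjoint group is admissible and $\wn\chi(z^\lambda g)=0$ for all characters $\chi$ of $G$. The second condition is unchanged if we add an element of $Q^\vee$ to $\lambda$, and $\M(g)$ depends only on the image of $g$. So we may assume that $G$ is adjoint and $X_*=P^\vee$. It is enough to prove, for every $g$:
\begin{enumerate}
\item[(i)] $\A(g)$ is stable under $W_S$;
\item[(ii)] if $0\in\A(g)$ and $\alpha\in\Phi_S$, then $\alpha^\vee\in\A(g)$.
\end{enumerate}
Indeed, let $\lambda\in\A(g)$. Then (i) for $z^{\lambda-\nu}g$ gives $\lambda+w\nu-\nu\in\A(g)$, and (ii) for $z^\lambda g$ gives $\lambda+\alpha^\vee\in\A(g)$.

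\emph{Step 1: a linear test for admissibility.} Let $Y_N$ be the set of $\nu\in P^\vee$ with $|\langle\alpha,\nu\rangle|\leqslant N$ for all roots $\alpha$. Take any $N$ so large that $Y_N$ contains the type of $g$ and all coroots. We use Lemma \ref{jets} with
\[
V=\g,\qquad A=z^{-N}\Ad g,\qquad m=2N,\qquad d=N\dim\g.
\]
By (\ref{index}) we have $\dim K(\gamma A)\geqslant d$, and equality holds for $\gamma=1$. So $\gamma$ is generic exactly when $\dim K(\gamma A)=d$.

For $\nu\in Y_N$ let $\Lambda_\nu$ be the image of $t^N\Ad(t^\nu)\g[[t]]$ in $V_m$. It has dimension $d$, and $\dim V_m=2d$. Write $[\Lambda_\nu]\in\bigwedge^dV_m$ for its Pl\"ucker vector. We claim that
\begin{equation}\label{test}
\nu\notin\A(g)\iff E\wedge[\Lambda_\nu]=0.
\end{equation}

Fix $a$ with $1<|a|<1/r$ and put $f=(z/(z-a))^\nu$. Since $f\in z^\nu\Gamma$, we have $\nu\in\A(g)$ if and only if $K(\Ad(f\gamma g))=0$ for some $\gamma\in\Gamma_{\rm pol}$. Let $s\in L^+\g$ and $u=(z-a)^Ns$. The loop $\Ad f$ multiplies the root space $\g_\alpha$ by $(z/(z-a))^{\langle\alpha,\nu\rangle}$. Hence $s\in K(\Ad(f\gamma g))$ if and only if $u\in K(\gamma A)$ and the expansion of $\Ad(\gamma g)u$ at $a$ lies in $\Lambda_\nu$. Moreover $\hat\gamma(a)$ preserves $\Lambda_\nu$. Thus $K(\Ad(f\gamma g))$ is isomorphic to the kernel of
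\[
K(\gamma A)\to V_m/\Lambda_\nu,\qquad u\mapsto\hat g(a)\hat u(a).
\]
This map is injective if and only if $\gamma$ is generic and $\omega(a)\wedge[\Lambda_\nu]\neq0$, where $\omega$ is the generator formed from a basis of $K(\gamma A)$. As $a$ was arbitrary in an open subset of $\mathbb{A}$, this proves (\ref{test}).

\emph{Step 2: the stabilizer of $E$.} Let $\tilde H$ be the identity component of the stabilizer of $E$ in $J(\F)$. It contains $J_T(\F)$ by Lemma \ref{jets}. Its Lie algebra is therefore a sum of weight spaces of $T$, and each weight space for a root is stable under multiplication by $t$. So this Lie algebra is the image in $V_m\otimes\F$ of
\[
\ft\otimes\F[t]\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha\otimes t^{n_\alpha}\F[t]
\]
for certain $n_\alpha\geqslant0$. In particular it is defined over $\C$, and hence $\sigma(\tilde H)=\tilde H$ for $\sigma\in\Sigma$. Let $H\subset G$ be the connected subgroup containing $T$ whose roots are the $\alpha$ with $n_\alpha=0$. Then $H(\F)$ is the image of $\tilde H$ in $G(\F)$. As a group of constant jets, it is also contained in $\tilde H$.

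From $\sigma(E)=\hat c_\sigma^{-1}E$ we get $\sigma(\tilde H)=\hat c_\sigma^{-1}\tilde H\hat c_\sigma$. Thus $\hat c_\sigma$ normalizes $\tilde H$. Now $T$ is a maximal torus of $\tilde H$, and its normalizer in $J$ is $J_TN_G(T)$. By the conjugacy of maximal tori we can write
\[
\hat c_\sigma=k_\sigma\dot w_\sigma,\qquad k_\sigma\in\tilde H,\quad\dot w_\sigma\in N_G(T).
\]
Here $\dot w_\sigma$ is a complex point representing some $w_\sigma\in W$. It normalizes $\tilde H$, hence $H$, and $\sigma(E)=\dot w_\sigma^{-1}E$. Since $[\Lambda_\nu]$ is defined over $\C$, we have
\[
E\wedge[\Lambda_\nu]=0\iff\sigma(E)\wedge[\Lambda_\nu]=0\iff E\wedge[\Lambda_{w_\sigma\nu}]=0.
\]
By (\ref{test}), $w_\sigma$ preserves $\A(g)\cap Y_N$.

Let $N'$ be the group of elements of $N_G(T)$ that normalize $H$ and preserve $\A(g)\cap Y_N$. It contains $N_H(T)$, because $H$ stabilizes $E$. So $H'=HN'$ is a subgroup with identity component $H$ and with $N_{H'}(T)=N'$. All $c_\sigma$ lie in $H'(\F)$, and Lemma \ref{galois} gives $S\subset H'$. Therefore $W_S$ preserves $\A(g)\cap Y_N$. Letting $N$ grow, we obtain (i).

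\emph{Step 3: proof of} (ii). Let $\alpha\in\Phi_S$ and suppose that $\alpha^\vee\notin\A(g)$. Since $S^0\subset H$, we have $n_\alpha=0$. So $\exp(cte_\alpha)$ stabilizes $E$ for all $c\in\C$, where $e_\alpha$ is a root vector. By (\ref{test}),
\[
E\wedge[\exp(cte_\alpha)\Lambda_{\alpha^\vee}]=0.
\]
In the copy of $\SL_2$ belonging to $\alpha$ we have, for $c\neq0$,
\[
\begin{pmatrix}1&ct\\0&1\end{pmatrix}\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}
=\begin{pmatrix}1&0\\(ct)^{-1}&1\end{pmatrix}\begin{pmatrix}t&c\\-c^{-1}&0\end{pmatrix}.
\]
The last factor preserves $\g[[t]]$. Hence $\exp(cte_\alpha)\Lambda_{\alpha^\vee}$ is the image of $t^N\Ad(\exp(e_{-\alpha}/ct))\g[[t]]$, and this subspace tends to $\Lambda_0$ as $c\to\infty$. We conclude that $E\wedge[\Lambda_0]=0$, so $0\notin\A(g)$.
\end{proof}

\section{The loops that give solutions}\label{constr}

We first show that $\A(g)$ is never empty. For a parabolic $P\supset T$, let $G_P$ be the Levi subgroup containing $T$.

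\begin{lemma}\label{levi}
\begin{enumerate}
\item[(a)] If the projection of $p\in LP$ to $G_P$ lies in the big cell of $LG_P$, then $p\in\Omega$.
\item[(b)] If $g$ has type $\mu$, then $z^{-w\mu}g\in\Omega$ for some $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $p=l_-ul_+$, where $l_\pm\in L^\pm G_P$ and $u$ is a loop in the unipotent radical $U$ of $P$. Splitting Laurent series along a central series of $U$ shows that $LU=L^-U\,L^+U$.

(b) Write $g$ as in (\ref{birk}). Choose a Borel subgroup $B\supset T$ for which $\mu$ is antidominant, and let $U^-$ be the opposite unipotent subgroup. The open sets $\dot wU^-B$ cover $G$. So near $\infty$ we have $b_-=\dot wu\beta$ for some $w$, with $u$ and $\beta$ holomorphic maps to $U^-$ and $B$. For $\lambda=-w\mu$ this gives
\[
z^\lambda b_-=\dot w\,(z^{-\mu}uz^\mu)\,z^{-\mu}\beta,
\]
and $z^{-\mu}uz^\mu$ is holomorphic at $\infty$. Thus $z\mapsto z^\lambda b_-(z)B$ is holomorphic on $1\leqslant|z|\leqslant\infty$. Lift it to $b'_-\in L^-G$. Then $\beta'=b_-'^{-1}z^\lambda b_-$ lies in $LB$, and the formula shows that its $T$-component lies in $z^{-\mu}L^-T$. By (a) we have $\beta'z^\mu\in\Omega$. Hence $z^\lambda g=b'_-\beta'z^\mu b_+\in\Omega$.
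\end{proof}

For a real linear form $\eta$ on $X_*$, let $P_\eta\supset T$ be the parabolic subgroup whose roots are the $\alpha$ with $\langle\eta,\alpha^\vee\rangle\geqslant0$. Then
\begin{equation}\label{half}
\eta\geqslant0\text{ on }\M(g)\quad\Longrightarrow\quad S(g)\subset P_\eta.
\end{equation}
Indeed, the generators $\alpha^\vee$ give $S^0\subset P_\eta$. The generators $\pm(w\nu-\nu)$ show that $W_S$ fixes $\eta$, and the stabilizer of $\eta$ in $W$ is the Weyl group of $G_{P_\eta}$.

\begin{proposition}\label{hull}
\begin{enumerate}
\item[(a)] The closed convex hull of $\A(g)$ is $\Pi(g)$.
\item[(b)] For each $\lambda\in\Pi(g)\cap X_*$ there are $w\in W$ and a sum $\varpi$ of distinct fundamental coweights, possibly empty, with $\lambda+w\varpi\in\A(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{nec} it suffices to show that every closed half-space containing $\A(g)$ contains $\Pi(g)$. Let $\eta$ be bounded below on $\A(g)$. This set is not empty, so $\eta\geqslant0$ on $\M(g)$ by Proposition \ref{period}. By (\ref{half}), $g$ reduces to $P=P_\eta$. Write $g=pb_+$ and let $l$ be the projection of $p$ to $G_P$. Lemma \ref{levi}(b), applied to $G_P$, gives $\lambda_0$ such that $z^{\lambda_0}l$ lies in the big cell of $LG_P$. Then $\lambda_0\in\A(g)$ by Lemma \ref{levi}(a), and $\langle\chi,\lambda_0\rangle+d_P(\chi)=0$ for all characters $\chi$ of $P$. Now $\eta$ is a nonnegative combination of dominant characters of $P$. So (\ref{ineq}) gives $\eta\geqslant\langle\eta,\lambda_0\rangle$ on $\Pi(g)$.

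(b) Replacing $g$ by a suitable $z^\lambda\gamma g$, we may assume that $\lambda=0$ and that $1$ is generic for $A=z^{-1}\Ad g$. Write $g$ as in (\ref{birk}), with $\mu$ antidominant. Identify $\g^*$ with $\g$ by a nondegenerate invariant form, so that $A^\vee=z\Ad g$. Viewing $\mu$ as an element of $\ft$, we have $\Ad(b_+^{-1})\mu\in K(A)$. If $\langle\alpha,\mu\rangle\leqslant-2$, then also $\Ad(b_+^{-1})e_\alpha\in K(A^\vee)$. For such $\alpha$ and all $h\in\ft$, Lemma \ref{tangent} gives
\[
0=(\Ad(b_-)e_\alpha,[h,\Ad(b_-)\mu])=\langle\alpha,\mu\rangle\,(h,\Ad(b_-)e_\alpha).
\]

Suppose that $\langle\alpha_i,\mu\rangle\leqslant-2$ for a simple root $\alpha_i$, and let $P_i$ be the corresponding standard maximal parabolic. The identity then applies to all roots in its nilradical. The orthogonal complement of the nilradical is the Lie algebra of $P_i$, so $T\subset b_-(z)P_ib_-(z)^{-1}$ for all $z$. Since $T$ has finitely many fixed points on $G/P_i$, we get $b_-=\dot wp_-$ with $\dot w\in N_G(T)$ and $p_-\in L^-P_i$. Therefore
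\[
g=(\dot wp_-z^\mu\dot w^{-1})(\dot wb_+)
\]
reduces to $P=\dot wP_i\dot w^{-1}$. Let $\chi$ be a positive multiple of the $i$-th fundamental weight that is a character of $P_i$. Then $d_P(w\chi)=\langle\chi,\mu\rangle<0$, which contradicts $0\in\Pi(g)$.

So $\langle\alpha_i,\mu\rangle\in\{0,-1\}$ for all $i$. By (\ref{ineq}) for $P=G$, all characters of $G$ vanish on $\mu$. Hence $\varpi=-\mu$ is a sum of distinct fundamental coweights, and Lemma \ref{levi}(b) finishes the proof.
\end{proof}

In types $A$ and $C$ no lattice point is missed.

\begin{proposition}\label{AC}
If $G$ is $\GL_n$, $\SL_n$ or $\Sp_{2n}$, then $\A(g)=\Pi(g)\cap X_*$.
\end{proposition}

\begin{proof}
Suppose that $0\in\Pi(g)$ and that $g$ is not admissible. Let $V$ be the standard representation, with a basis of weight vectors $e_i$. We have $\wn\det g=0$. So $K(\gamma g)=0$ would force $\gamma g$ to have type $0$, and therefore $k=\min_\gamma\dim K(\gamma g)$ is positive.

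Apply Lemma \ref{jets} with $N=0$ and $m=d=1$. The weights of $V$ are distinct, so $E=V_I\otimes\F$, where $V_I$ is spanned by the $e_i$ with $i$ in a nonempty set $I$. Explicitly, $i\in I$ if and only if $(gs)_i\neq0$ for some generic $\gamma$ and some $s\in K(\gamma g)$. As $\sigma(E)=E$, each $c_\sigma$ stabilizes $V_I$. Thus $g$ reduces to the stabilizer $P$ of $V_I$.

One pair $(\gamma,s)$ serves for all $i\in I$. To see this, choose a finite dimensional subspace of $\ft[z]$ containing logarithms of the finitely many $\gamma$ needed. The total space of the kernel bundle over its generic locus is a connected manifold. On it, each $(gs)_i$ with $i\in I$ is a nonzero holomorphic map to $L^2$, so there is a point where none of them vanishes. Replacing $g$ by $\gamma g$, we may assume that $1$ is generic and that some $s\in K(g)$ has $(gs)_i\neq0$ for all $i\in I$.

For $\Sp_{2n}$ label the basis so that $e_i$ is paired with $e_{-i}$, and identify $V^*$ with $V$. Lemma \ref{tangent} with $s'=s$ gives $(gs)_i(gs)_{-i}=0$ for all $i$. Hence $V_I$ is isotropic. In all three cases it follows that $P$ is parabolic, that the determinant $\chi$ on $V_I$ is dominant, and that $\ft+\C\Id$ induces all diagonal endomorphisms of $V_I$.

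Write $g=pb_+$ with $p\in LP$, and let $p_I$ be the restriction of $p$ to $V_I$. For generic $\gamma$, the elements of $K(\gamma p)=b_+K(\gamma g)$ take values in $V_I$. So $K(\gamma p_I)=K(\gamma p)$ has dimension $k$, and Lemma \ref{tangent} applies to $p_I$ and $b_+s\in K(p_I)$. For $s'\in K(p_I^\vee)$ it gives $(p_I^\vee s')_i(gs)_i=0$ for all $i\in I$. Hence $K(p_I^\vee)=0$. By (\ref{index}) we find $d_P(\chi)=-k<0$, a contradiction.
\end{proof}

In the other types there is a further obstruction. Let $H\supset T$ be a connected semisimple subgroup with coroot lattice $Q_H^\vee$, so that $\pi_1(H)=X_*/Q_H^\vee$. Then
\begin{equation}\label{top}
\text{a loop }h\in LH\text{ that is not contractible in }H\text{ is not admissible.}
\end{equation}
Indeed, for $\gamma\in\Gamma$ the factorization (\ref{birk}) of $\gamma h$ in $LH$ has $\mu\notin Q_H^\vee$, and it is also a factorization in $LG$.

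\begin{proposition}\label{holes}
Let $H$ be as above. Let $X$ be a semisimple element of its Lie algebra with a nonzero component in each root space of $H$, and put $g=\exp(X/z)$. Then
\[
S(g)=H,\qquad\A(g)=Q_H^\vee,\qquad\Pi(g)=X_*\otimes\mathbb{R}.
\]
If $G$ is simple, simply connected and not isomorphic to any $\SL_n$ or $\Sp_{2n}$, then $H$ can be chosen with $Q_H^\vee\neq X_*$.
\end{proposition}

\begin{proof}
Clearly $S(g)\subset H$. By Chevalley's theorem, $S(g)$ is the stabilizer of a line $\C v$ in a representation of $G$. The line spanned by $\exp(-X/z)v$ is then meromorphic at $z=0$. Since $e^{c/z}$ is not meromorphic for $c\neq0$, the vector $v$ is an eigenvector of $X$. So the Lie algebra of $S(g)$ contains $X$. Being stable under $T$, it contains all root spaces of $H$, and hence $S(g)=H$.

As $g\in L^-H$, we have $0\in\A(g)$. Proposition \ref{period} gives $Q_H^\vee\subset\A(g)$, and (\ref{top}) gives the opposite inclusion. The claim on $\Pi(g)$ follows from Proposition \ref{hull}(a).

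For the last statement, let $\theta$ be the highest root and write $\theta^\vee=\sum m_j\alpha_j^\vee$. Outside types $A$ and $C$ some $m_i$ exceeds $1$. By \cite{BdS} there is a subgroup $H$ with simple roots $-\theta$ and $\alpha_j$, $j\neq i$. Its coroot lattice has index $m_i$ in $Q^\vee=X_*$.
\end{proof}

For simply laced groups, proper connected subgroups account for all failures of admissibility. The character $\kappa$ in the next proof plays the role that it has in Ng\^o's description of the components of Hitchin fibres \cite{Ngo}.

\begin{proposition}\label{ADE}
Let $G$ be simple, simply connected and simply laced. The following are equivalent:
\begin{enumerate}
\item[(i)] $g$ reduces to no proper connected subgroup containing $T$;
\item[(ii)] $gm$ is admissible for every $m\in LG$ that extends meromorphically to the unit disc.
\end{enumerate}
If they hold, then $\M(g)=Q^\vee$ and $\A(g)=X_*$.
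\end{proposition}

\begin{proof}
Assume (i). By (\ref{half}), the finitely generated monoid $\M(g)$ lies in no closed half-space. So it is a subgroup of finite index in $Q^\vee$. If it is proper, choose a homomorphism $\kappa:P^\vee\to\C^*$ that is trivial on $\M(g)$ but not on $Q^\vee$. Put $\Phi_\kappa=\{\alpha\mid\kappa(\alpha^\vee)=1\}$. Then $\Phi_S\subset\Phi_\kappa\neq\Phi$, and $W_S$ fixes $\kappa$.

Now $\kappa$ is a point of the maximal torus of the simply connected group with root system $\Phi^\vee$. By Steinberg's connectedness theorem \cite{St2}, its stabilizer in $W$ is generated by the reflections in the roots of $\Phi_\kappa$. As $\Phi$ is simply laced, $\Phi_\kappa$ is a closed subsystem. It is therefore the root system of a proper connected subgroup, and this subgroup contains $S^0N_S(T)=S$. This contradicts (i).

So $\M(g)=Q^\vee$, and $\A(g)=X_*$ by Proposition \ref{period} and Lemma \ref{levi}(b). Since $S(gm)=S(g)$, the same holds for $gm$, which proves (ii).

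Conversely, let $g$ reduce to a proper connected $H\supset T$. The map $\varphi=g^{-1}H$ is holomorphic on $\mathbb{D}$ except at finitely many points inside the unit disc. The field of meromorphic germs at a point has cohomological dimension one, so torsors under the connected group $H$ over it are trivial \cite[Theorem 1.9]{St1}. Hence $\varphi$ has a meromorphic lift to $G$ near each exceptional point. These lifts extend the pull-back of $G\to G/H$ to a holomorphic $H$-bundle on $\mathbb{D}$. A global section of it is a meromorphic map $m:\mathbb{D}\to G$, holomorphic near the circle, with $gm\in LH$.

If $H$ lies in a proper parabolic subgroup, then Lemma \ref{nec} shows that $gmz^\lambda$ is not admissible for a suitable $\lambda$. Otherwise $H$ is semisimple, and its roots span a proper sublattice of the root lattice by \cite{BdS}. As $G$ is simply laced, $Q_H^\vee\neq X_*$. So $gmz^\lambda$ is not contractible in $H$ for some $\lambda$, and (\ref{top}) applies. In both cases (ii) fails.
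\end{proof}

Loops in $\Omega$ are contractible, and the $\lambda$ for which $z^\lambda g$ is contractible in $G$ form one coset of $Q^\vee$. Together with this remark, the propositions above prove our main result.

\begin{theorem}\label{main}
Let $G$ be a connected complex reductive group and $g\in LG$. For each $\lambda\in\A(g)$, the loop $z^\lambda g$ determines a solution of the AKNS hierarchy of $G$ and a solution of its strict version. The set $\A(g)$ has the following properties.
\begin{enumerate}
\item[(a)] It is not empty and its closed convex hull is $\Pi(g)$. Each point of $\Pi(g)\cap X_*$ is moved into $\A(g)$ by a $W$-conjugate of a sum of distinct fundamental coweights.
\item[(b)] It is stable under translation by $\M(g)$. If $\M(g)=Q^\vee$, for instance if $S(g)=G$, then it consists of all $\lambda$ for which $z^\lambda g$ is contractible. If moreover $g$ is contractible, then (\ref{CC}) holds for every $\delta=z^\lambda$.
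\item[(c)] For $\GL_n$, $\SL_n$ and $\Sp_{2n}$ it equals $\Pi(g)\cap X_*$. For every other simply connected simple group there is a loop for which $\Pi(g)$ is the whole space and $\A(g)$ is a proper sublattice of $X_*$.
\item[(d)] Let $G$ be simple, simply connected and simply laced. If $g$ reduces to no proper connected subgroup containing $T$, then $\A(g)=X_*$. These loops $g$ are exactly those for which $gm$ is admissible for all loops $m$ that are meromorphic in the unit disc.
\end{enumerate}
\end{theorem}

Outside types $A$ and $C$, and when $\M(g)\neq Q^\vee$, the theorem does not in general decide whether a given lattice point of $\Pi(g)$ belongs to $\A(g)$. If $G$ is semisimple and $g$ reduces to no proper parabolic subgroup, then by (\ref{half}) this is a question about the finitely many cosets of $\M(g)$.

We finish with the situation of \cite{H1}. Let $(x,y)$ be a row of a loop in $\GL_2(\C)$. If $[x:y]$ extends to a holomorphic map from the unit disc to $\mathbb{P}^1$, write $(x,y)=f\cdot(x_+,y_+)$, where $x_+,y_+\in L^+\C$ have no common zero in the closed disc. Then put $\iota(x,y)=\wn f$. Otherwise put $\iota(x,y)=-\infty$.

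\begin{corollary}
Let $g=(g_{ij})\in L\GL_2(\C)$ and $\delta=\operatorname{diag}(z^{m_1},z^{m_2})$. Condition (\ref{CC}) holds, for the AKNS hierarchy or for its strict version, if and only if
\[
\wn\det g=0,\qquad\iota(g_{11},z^{m_1-m_2}g_{12})\leqslant0,\qquad\iota(z^{m_2-m_1}g_{21},g_{22})\leqslant0.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(c) to $\delta g\delta^{-1}$. A loop reduces to the upper triangular group exactly when $\iota$ of its second row is finite. In that case it equals $pb_+$, and this value of $\iota$ is $\wn p_{22}$. The dominant characters are generated by $\det^{\pm1}$ and $p\mapsto p_{22}^{-1}$. The lower triangular group gives the condition on the first row.
\end{proof}

\end{document}
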